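\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\gitq}{/\!/}
\newcommand{\HM}{\mathrm{HM}}
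\newcommand{\bv}{\mathbf v}

\title{Relative non-reductive GIT with jumping stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct good quotients for internally graded actions of non-reductive groups on affine morphisms, allowing the unipotent stabilisers to jump. It suffices that the points where they jump are unstable by an explicit margin. The semi-invariants are then finitely generated, the Hilbert--Mumford criterion holds, and the quotient is projective over that of the base. When there are no jumps, this is the theorem of Hamilton, Hoskins and Jackson. The margin cannot be omitted, and its constants are optimal when the unipotent radical has a single weight. As an application, we study hypersurfaces with prescribed multiplicities along linear subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let a linear algebraic group $G=U\rtimes R$, with unipotent radical $U$, act on a scheme $X$. Suppose that a central one-parameter subgroup $\lambda$ of $R$ contracts $U$ to the identity and $X$ onto its fixed locus $Z$. Hamilton, Hoskins and Jackson \cite[Theorem 1.2]{HHJ} prove that the main results of Geometric Invariant Theory (GIT) hold for such an action, relative to a good quotient of $Z$, provided that the $U$-stabilisers do not jump. This hypothesis concerns every point over the base, including those that the quotient discards. For instance, a representation on which $U$ acts non-trivially always violates it at the origin.

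One would like to assume it only at the points that satisfy the Hilbert--Mumford inequalities. We show that this statement is false, and that it becomes true once the jumping points are required to violate those inequalities by a definite amount.

\subsection{Overview of the main results}

We work in characteristic zero, in the setting of \cite[Theorem 1.2]{HHJ}. Thus $G\to R$ acts equivariantly on an affine morphism $f\colon X\to Z$, and the action is \emph{internally graded} by a central one-parameter subgroup $\lambda$ of $R$. This means that the weights $w_1>\dots>w_s$ of $\lambda$ on $\fu=\operatorname{Lie}U\neq0$ are positive, that $Z=X^\lambda$, and that $f(x)=\lim_{t\to0}\lambda(t)x$. We are given a good $R$-quotient $q\colon Z'\to W$ of an open set $Z'\subseteq Z$, and we put $X'=f^{-1}(Z')$.

Let $U^{(j)}\subseteq U$ be the subgroup whose Lie algebra $\fu_{(j)}$ is the sum of the weight spaces for $w_1,\dots,w_j$. Let $\cQ_{(j)}$ be the cokernel of the infinitesimal action $\Omega_X\to\fu_{(j)}^*\otimes\cO_X$.

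\begin{definition}[Jump locus and defect]
A \emph{jump locus} is a closed $G$-stable subset $N\subseteq X'$ such that $X'\setminus N$ is schematically dense in $X'$ and each $\cQ_{(j)}$ is locally free of constant rank on $X'\setminus N$. Write $r_1+\dots+r_j$ for the dimension of the $U^{(j)}$-orbits in $X'\setminus N$. The \emph{defect} of $x\in N$ is
\[
\delta(x)=\bigl(1+r_1-\dim U^{(1)}x\bigr)\prod_{j\geq2}(1+r_j)-1 .
\]
\end{definition}

If $X'$ is integral, the points at which some $\dim U^{(j)}x$ is below its generic value form a jump locus. If $s=1$, then $\delta(x)$ is simply the amount by which $\dim U_x$ exceeds its generic value.

For a cocharacter $\nu$ of $G$, let $\nu^+$ be the maximum of $0$ and the weights of $\nu$ on $\fu$. Let $-\nu^-\leq0$ be the smallest weight of $\nu$ on $\operatorname{Lie}G$, and put
\[
|\nu|=\nu^++\nu^- .
\]
For a character $\rho$ of $G$, consider the sheaf of semi-invariants $\mathcal R=\bigoplus_{n\geq0}(q_*f_*\cO_{X'})^G_{\rho^n}$. Let $X^{ss}\subseteq X'$ be the open set where some local section of $\mathcal R$ of positive degree is non-zero. Let $X^s$ consist of the $x\in X^{ss}$ such that $Gx$ is closed in $X^{ss}$ and $G_x/U_x$ is finite.

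\begin{theorem}[Relative non-reductive GIT with jumping stabilisers]\label{main}
Let $N$ be a jump locus and $\rho$ a character of $G$. Suppose that for each $x\in N$ there is a one-parameter subgroup $\nu$ of $U^{(1)}\rtimes R$ such that $\lim_{t\to0}\nu(t)x$ exists in $X'$ and
\begin{equation}\label{margin}\tag{M}
\langle\rho,\nu\rangle+\frac{\langle\rho,\lambda\rangle}{w_s}\,\delta(x)\,|\nu|<0 .
\end{equation}
Then the following statements hold.
\begin{enumerate}[(i)]
\item $\mathcal R$ is a finitely generated $\cO_W$-algebra with $\mathcal R_0=\cO_W$. Hence $X\gitq_\rho G:=\underline{\Proj}_W\mathcal R$ is projective over $W$.
\item $X^{ss}\to X\gitq_\rho G$ is a good $G$-quotient. It factors through a geometric $U$-quotient, and it restricts to a geometric $G$-quotient on the open set $X^s$.
\item A point $x\in X'$ lies in $X^{ss}$ (resp.\ $X^s$) if and only if $\langle\rho,\nu\rangle\geq0$ (resp.\ $>0$) for every one-parameter subgroup $\nu$ of $G$ such that $\lim_{t\to0}\nu(t)x$ exists in $X'$.
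\item The points of $X\gitq_\rho G$ correspond to the closed orbits in $X^{ss}$, and to the S-equivalence classes. An orbit is closed in $X^{ss}$ if and only if it contains all its limits in $X^{ss}$ under one-parameter subgroups of $G$.
\end{enumerate}
\end{theorem}

The hypothesis $Z'\subseteq Z^\circ(U)$ of \cite[Theorem 1.2]{HHJ} says that, over each connected component of $W$, the empty set is a jump locus. That theorem is therefore the case in which \eqref{margin} is vacuous. In Theorem \ref{main}, $N$ may contain all of $Z'$.

Without its second term, which we call the \emph{margin}, \eqref{margin} would only say that $x$ is unstable. Our second result shows that neither summand of the margin can be reduced.

\begin{theorem}[Optimality, \S\ref{sec sharp}]\label{sharp}
Theorem \ref{main} becomes false after either of the following changes, even when $s=1$, $X'$ is a representation and $U$ acts freely outside $N$.
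\begin{enumerate}[(i)]
\item Allow equality in \eqref{margin}, or replace $|\nu|$ by $\varepsilon\nu^++\nu^-$ for some $\varepsilon<1$. There are counterexamples in which $\delta$ takes any prescribed constant value $r\geq1$.
\item Replace $|\nu|$ by $\nu^++\varepsilon\nu^-$ for some $\varepsilon<1$. Over $\mathbb C$, even finite generation then fails.
\end{enumerate}
In particular, it is not enough that every point of $N$ is unstable.
\end{theorem}

For $s>1$ we do not claim that the product in $\delta(x)$ is optimal, and we do not know whether $\delta(x)$ can be replaced by the jump in $\dim U_x$.

The proof of Theorem \ref{main} treats one weight of $\fu$ at a time. We parametrise an orbit of $U^{(1)}$ by a homogeneous map from a vector space $E$ to a cone over $X$. These maps and their degenerations form an affine scheme with an action of the reductive group $\GL(E)$, and every degenerate map takes values over $N$. We destabilise a degenerate map by destabilising one of its general values and rescaling $E$ around that point. The margin is the cost of the rescaling.

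\subsection{Relation with other works}

The use of a grading, and of quotients in stages, is due to B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}; see also \cite{BK}. The sheaves $\cQ_{(j)}$ come from work of Qiao, as presented in \cite[\S4.3]{HHJ}. Modin \cite{Modin} and Cooper and Modin \cite{CM} extend the theory to stacks and to arbitrary characteristic, which we do not consider. Their results, like those of \cite{HHJ}, require the stabiliser group scheme to be flat over all of $X'$. The established ways around this condition are to blow up \cite{BDHK} or, for parabolic groups, to use several gradings in turn \cite{HJ}. Both use sufficiently small perturbations of a linearisation. Theorem \ref{main} changes neither $X'$ nor $\rho$.

The strategy of enlarging a non-reductive action to a reductive one with unstable boundary was used by Dr\'ezet and Trautmann \cite{DT} for spaces of morphisms of sheaves, and it underlies the reductive envelopes of Doran and Kirwan \cite{DK}. For $\mathbb G_a^r$, Kirwan \cite{Kirwan} builds envelopes from $\mathrm{SL}_{r+1}$, and ours is a variant of this idea. What is new is the control of the boundary, and of Hilbert--Mumford semistability, by a pointwise inequality on $X$. The lifting of limits in \S\ref{sec proof} follows an idea which \cite[\S5.1]{HHJ} attributes to Vernet.

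\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic zero. Schemes are separated and of finite type over $k$, and need not be reduced. Points are closed unless stated otherwise. A one-parameter subgroup (1-PS) is a non-trivial cocharacter. Commuting cocharacters are written additively, and statements about rational cocharacters refer to a positive integral multiple.

\section{Preliminaries on semistability}

In this section we reduce to an affine setting, recall what we need from reductive GIT, and prove two lemmas.

\subsection{The affine setting}\label{sec affine}

The morphism $X'\to W$ is affine and $G$-invariant, so Theorem \ref{main} is local on $W$. We therefore assume that $X=X'=\Spec A$. Then $A=\bigoplus_{d\geq0}A_d$, where $a(\lambda(t)x)=t^da(x)$ for $a\in A_d$. An element of $\fu$ of weight $w$ lowers degrees by $w$, so $A^G=A_0^R=\cO(W)$. If $\langle\rho,\lambda\rangle<0$, then $\lambda$ destabilises every point and the theorem is trivial. So we assume that
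\[
\sigma:=\langle\rho,\lambda\rangle/w_s\geq0 .
\]

Let $X^{\HM}$ be the set of $x$ such that $\langle\rho,\nu\rangle\geq0$ for every 1-PS $\nu$ of $G$ with a limit at $x$. It is $G$-stable and contains $X^{ss}$. For $\beta\geq0$, we call $x$ \emph{$\beta$-unstable} if some 1-PS $\nu$ of $U^{(1)}\rtimes R$ has a limit at $x$ and satisfies
\[
\langle\rho,\nu\rangle+\sigma\beta|\nu|<0 .
\]
This condition becomes stronger as $\beta$ grows, and it implies $x\notin X^{\HM}$. Both $\langle\rho,\nu\rangle$ and $|\nu|$ are invariant under conjugation.

\subsection{Reductive groups}

Let a reductive group $\Gamma$ with a character $\rho$ act on an affine scheme $Y$. We use the following standard facts.
\begin{enumerate}[(R1)]
\item The ring $\bigoplus_n\cO(Y)^\Gamma_{\rho^n}$ is finitely generated, and its $\Proj$ is a good quotient of $Y^{ss}$ which is geometric on the open set $Y^s$. The analogues of Theorem \ref{main}(iii) and (iv) hold. See \cite{King} and \cite[\S3.2]{HHJ}.
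\item If all stabilisers are trivial, then $Y\to Y\gitq\Gamma$ is a principal bundle \cite{Luna}.
\item Let $Y_\nu$ be the closed set of points at which $\nu$ has a limit. As $\nu$ runs through the cocharacters of a maximal torus, only finitely many sets $Y_\nu$ occur, since $Y_\nu$ is cut out by those members of a finite generating set of weight vectors on which $\nu$ is negative. Each $\Gamma\cdot Y_\nu$ is closed, since $Y_\nu$ is stable under the parabolic subgroup $P(\nu)$.
\end{enumerate}

For a vector $p$ in a representation and a rational cocharacter $\gamma$, let $\ord_\gamma p$ be the least $\gamma$-weight occurring in $p$, with $\ord_\gamma0=\infty$. The component of that weight is the \emph{leading term} $p_0$. If $\gamma'$ commutes with $\gamma$, then for small rational $\varepsilon>0$,
\begin{equation}\label{perturb}
\ord_{\gamma+\varepsilon\gamma'}p=\ord_\gamma p+\varepsilon\ord_{\gamma'}p_0 .
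\end{equation}

\begin{lemma}\label{commute}
Let $p_1,\dots,p_n$ be vectors in representations of $\Gamma$, each lying in a weight space of a cocharacter $\gamma$. Any cocharacter $\gamma'$ has a conjugate $\gamma''$ which commutes with $\gamma$ and satisfies $\ord_{\gamma''}p_i\geq\ord_{\gamma'}p_i$ for all $i$.
\end{lemma}

\begin{proof}
We may assume $\Gamma$ connected. The number $\ord_{g\gamma'g^{-1}}p_i$ depends only on $gP(\gamma')$. The required inequalities define a non-empty closed $\gamma$-stable subset of $\Gamma/P(\gamma')$, which contains a $\gamma$-fixed point $gP(\gamma')$. Then $\gamma$ lies in $P(g\gamma'g^{-1})$. Conjugate $g\gamma'g^{-1}$, within this group, into a maximal torus containing $\gamma$.
\end{proof}

\subsection{Semi-invariants supported on unstable points}

\begin{lemma}\label{inject}
If $X^{\HM}$ is open, then $A^G_{\rho^n}\to\cO(X^{\HM})$ is injective for $n\gg0$.
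\end{lemma}

\begin{proof}
We may assume $G$ connected. The kernel of $A\to\cO(X^{\HM})$ is a finite equivariant module supported outside $X^{\HM}$. It has a finite equivariant filtration in which each quotient $M$ is torsion-free over $A/\mathfrak p$ for some prime $\mathfrak p$: repeatedly take the submodule killed by a maximal associated prime. It suffices to prove that $M^G_{\rho^n}=0$ for $n\gg0$.

Every 1-PS of $G$ is conjugate into $R$. By (R3), each $x\in\Spec A/\mathfrak p$ is therefore destabilised by some $\nu$ from a finite list of conjugacy classes. The map $A\to k[t]$, $a\mapsto a(\nu(t)x)$, respects $\nu$-weights. Since $M$ is generated by a finite-dimensional $G$-module, the $\nu$-weights of $M\otimes_Ak[t]$ are at least $-C$, with $C$ independent of $x$. An element of $M^G_{\rho^n}$ has weight $n\langle\rho,\nu\rangle\leq-n$. For $n>C$ it vanishes in the fibre at every $x$, and so it is zero.
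\end{proof}

\section{An envelope for the subgroup of highest weight}\label{sec envelope}

Put $V=U^{(1)}$ and $w=w_1$. The group $V$ is central in $U$, and we identify it with its Lie algebra. In this section we construct a finitely generated subalgebra of $A^V$ which defines a geometric quotient away from an explicit boundary.

To allow an induction, here and in \S\ref{sec boundary} we do not require $N$ to be a jump locus. It is a closed $G$-stable subset of $X$, and we assume the following for some $r\geq0$.
\begin{enumerate}
\item[(A1)] On $X\setminus N$, the sheaf $\cQ_{(1)}$ is locally free of rank $\dim V-r$.
\item[(A2)] There are a morphism $y\colon S\to X$ with $A\to\cO(S)$ injective, and a subbundle of $V\otimes\cO_S$ of corank $r$ which \emph{fixes} $y$. This means that its local sections act as zero derivations $A\to\cO_S$.
\end{enumerate}
By (A2) and semicontinuity, all $V$-orbits have dimension at most $r$. On $X\setminus N$ we have the subbundle $\cK=\cQ_{(1)}^\vee\subseteq V\otimes\cO$, with quotient $\cE$ of rank $r$. For any scheme-valued point $x$ of $X\setminus N$, the sections fixing $x$ are exactly those of $x^*\cK$.

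\subsection{A cone over $X$}

Grade $A[\tau]$ by giving $\tau$ degree one, and put
\[
A^+=\bigoplus_{n\geq0}A^+_n,\qquad A^+_n=A[\tau]_{nw},\qquad X^+=\Spec A^+=(X\times\mathbb A^1)/\mu_w .
\]
We write $[x,\tau]$ for the points of $X^+$, and $N^+$ for the image of $N\times\mathbb A^1$. The function $z=\tau^w$ lies in $A_1^+$, and we identify $X$ with $\{z=1\}$. There are three actions on $X^+$:
\begin{align*}
t^w\odot[x,\tau]&=[\lambda(t)x,t\tau]&&\text{of the monoid $\mathbb A^1$, given by the grading of $A^+$;}\\
g\cdot[x,\tau]&=[\lambda(\tau)g\lambda(\tau)^{-1}x,\tau]&&\text{of $G$;}\\
g*[x,\tau]&=[gx,\tau]&&\text{of $V\rtimes R$.}
\end{align*}
The second extends to $\tau=0$ because $\lambda$ has non-negative weights on $\operatorname{Lie}G$, and it commutes with $\odot$. The third is well defined because $V\rtimes R$ centralises $\lambda(\mu_w)$. The last two agree on $R$. For $\xi\in V$ we have
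\begin{equation}\label{actions}
t\odot(\xi*y)=(t\xi)*(t\odot y),\qquad g\cdot(\xi*y)=(\Ad_g\xi)*(g\cdot y),\qquad \xi\cdot y=(z(y)\xi)*y .
\end{equation}

\subsection{Parametrised orbits}

Let $E=k^{r+1}$ and $H=\GL(E)$. A map $v\colon E\to X^+$ is \emph{homogeneous} if $v^*\colon A^+\to\Sym E^*$ preserves degrees. It determines a linear form $\ell=z\circ v\in E^*$.

\begin{definition}[The envelope]
Let $Q$ be the scheme of triples $\bv=(v,m,\omega)$, where $v\colon E\to X^+$ is homogeneous, $m\in\Hom(V,E)$ and $\omega\in\Lambda^rV^*\otimes\det E$, subject to the identities
\begin{align}
v(p+m\xi)&=\xi*v(p),\tag{Q1}\\
p\wedge m\xi_1\wedge\dots\wedge m\xi_r&=\ell(p)\,\omega(\xi_1,\dots,\xi_r),\tag{Q2}\\
(\phi\circ m)\wedge\omega&=0\tag{Q3}
\end{align}
in $p\in E$, $\xi,\xi_i\in V$ and $\phi\in E^*$. The \emph{boundary} $\partial Q$ is the closed subset where $v(E)\subseteq N^+$, and $Q^\circ$ is its complement.
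\end{definition}

Choose a finite-dimensional graded $G$-stable subspace $L\subseteq A^+$ that generates $A^+$. We regard $v$ as a vector in $\bigoplus_n\Hom(L_n,\Sym^nE^*)$. This makes $Q$ a closed subscheme of a representation of $G\times H$, with action
\[
(g,h)\cdot(v,m,\omega)=\bigl(g\circ v\circ h^{-1},\ h\circ m\circ\Ad_g^{-1},\ \det(h)\,\omega\circ\Lambda^r\!\Ad_g^{-1}\bigr).
\]
Applying $z$ to (Q1) gives $\ell\circ m=0$. Then (Q2) shows that
\begin{equation}\label{rank}
\rk m\leq r,\quad\text{with equality if and only if $\ell\neq0$ and $\omega\neq0$.}
\end{equation}
By \eqref{actions} and (Q1), an element $\xi\in V$ moves $\bv$ in the same way as $1-m\xi\otimes\ell\in H$ does. So $V$ acts trivially on $Q\gitq H$.

Let $x$ be a scheme-valued point of $X$. Let $\mathcal F$ be a locally free quotient of $V\otimes\cO$ whose kernel fixes $x$. Define a triple $\bv_x$ on the bundle $\cO\oplus\mathcal F$ by
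\begin{equation}\label{standard}
v_x(t,\xi)=\xi*(t\odot x),\qquad m_x\xi=(0,\xi),\qquad \omega_x(\xi_1,\dots,\xi_r)=(1,0)\wedge m_x\xi_1\wedge\dots\wedge m_x\xi_r .
\end{equation}
For invertible $t$ we have $v_x(t,\xi)=t\odot((t^{-1}\xi)\cdot x)$. Hence $v_x$ depends only on the class of $\xi$ in $\mathcal F$. If $\mathcal F$ has rank $r$, then $\bv_x$ satisfies (Q1)--(Q3).

\begin{lemma}\label{frames}
At each point of $Q^\circ$ we have $\ell\neq0$, $\omega\neq0$ and $m(V)=\ker\ell$, and $v$ maps $\ell^{-1}(1)$ bijectively onto a $V$-orbit in $X\setminus N$. The map
\[
P:=\{(\bv,p)\in Q^\circ\times E:\ell(p)=1\}\longrightarrow X\setminus N,\qquad(\bv,p)\mapsto v(p),
\]
identifies $P$ with the frame bundle of $\cO\oplus\cE$. The group $H$ has trivial stabilisers on $Q^\circ$.
\end{lemma}

\begin{proof}
If $v(p)\notin N^+$, then $V*v(p)=v(p+m(V))$ has dimension $r$. So $\rk m=r$, and \eqref{rank} gives $\ell\neq0$, $\omega\neq0$ and $m(V)=\ker\ell$. Thus $v(\ell^{-1}(1))$ is one $V$-orbit in $X$. It lies outside $N$, since otherwise homogeneity would force $v(E)\subseteq N^+$.

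Now take a scheme-valued point $(\bv,p)$ of $P$, and put $x=v(p)$. The kernel of $m$ is a subbundle of corank $r$. It fixes $x$ by (Q1), so it equals $x^*\cK$. Hence $p$ and $m$ give an isomorphism $\cO\oplus x^*\cE\to E\otimes\cO$. By (Q1), homogeneity and (Q2), this isomorphism carries $\bv_x$ to $\bv$. Conversely, \eqref{standard} turns a frame into a point of $P$, and the two constructions are inverse.

In particular $v$ is injective on $\ell^{-1}(1)$. An element of $H$ that fixes $\bv$ therefore fixes $(\bv,p)$, and so is trivial.
\end{proof}

\subsection{The partial quotient}

By Lemma \ref{frames}, $x\mapsto\bv_x$ defines a morphism $X\setminus N\to Q\gitq H$.

\begin{lemma}\label{extend}
This morphism extends to a $G$-equivariant morphism $\pi\colon X\to Q\gitq H$.
\end{lemma}

\begin{proof}
In bases of $L$ and $V$, a triple is a list of tensors in the spaces $(E^*)^{\otimes n}$, $E$ and $E^{\otimes(r+1)}$. By linear reductivity and the first fundamental theorem for $\GL(E)$ \cite{Weyl}, each $F\in\cO(Q)^H$ is given by a linear combination $\widetilde F$ of complete contractions of these tensors.

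Such a formula makes sense on a vector space of any dimension. Take $\mathcal F=V\otimes\cO_X$ in \eqref{standard}. This gives a triple $\bv'_x$ on $k\oplus V$, defined for all $x\in X$, and we put $\pi^*F(x)=\widetilde F(\bv'_x)$.

Suppose that $x$ is fixed by the kernel of a rank $r$ quotient $\mathcal F$. Along $\cO\oplus(V\otimes\cO)\to\cO\oplus\mathcal F$, the map $v'_x$ is the pullback of $v_x$, while $m_x$ and $\omega_x$ are the pushforwards of $m'_x$ and $\omega'_x$. Contractions are therefore unchanged, and $\pi^*F(x)=F(\bv_x)$. Applied to the point $y$ of (A2), this shows that $\pi^*$ is a well-defined ring homomorphism. Applied to $X\setminus N$, it shows that $\pi$ extends the given morphism.

Finally, by \eqref{actions}, $\bv'_{gx}$ is the transform of $g\cdot\bv'_x$ by $1\oplus\Ad_g\in\GL(k\oplus V)$. Contractions are invariant under this group, so $\pi$ is equivariant.
\end{proof}

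Let $A^{(1)}\subseteq A^V$ be the image of $\pi^*$, and let $X_1=\Spec A^{(1)}\subseteq Q\gitq H$. The group $G/V$ acts on $X_1$, and $A^{(1)}$ is non-negatively graded by $\lambda$. Let $D\subseteq Q\gitq H$ be the image of $\partial Q$, which is closed. Put
\[
N_1=(D\cap X_1)\cup\overline{\pi(N)} .
\]

\begin{proposition}\label{torsor}
Over $X_1\setminus N_1$, the map $\pi$ is an $R$-equivariant torsor under a vector bundle of rank $r$. This bundle is a quotient of $V\otimes\cO$, and $V$ acts by the corresponding translations. In particular, $\pi$ is a geometric $V$-quotient over $X_1\setminus N_1$.
\end{proposition}

\begin{proof}
Let $O$ be the complement of $D$ in $Q\gitq H$. Its preimage in $Q$ lies in $Q^\circ$, so it is a principal $H$-bundle over $O$ by Lemma \ref{frames} and (R2). The map $P\to Q^\circ$ is an $(R\times H)$-equivariant torsor under $\ker\ell=m(V)$, and so it descends to $O$. By Lemma \ref{frames}, the total space of the descended torsor is $\pi^{-1}(O)\setminus N$. As this is faithfully flat over $O$, the scheme $O$ is an open subscheme of $X_1$. Now restrict to $X_1\setminus N_1=O\setminus\overline{\pi(N)}$.
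\end{proof}

\section{Instability of the boundary}\label{sec boundary}

In this section we show that $N_1$ is unstable and that $\pi$ preserves Hilbert--Mumford semistability. We keep the setting of \S\ref{sec envelope}. Fix $\beta\geq0$, put $\beta_e=(1+e)(1+\beta)-1$, and assume in addition:
\begin{enumerate}
\item[(A3)] Each $x\in N$ is $\beta_e$-unstable for $e=r-\dim Vx$.
\end{enumerate}
We write cocharacters of $R\times H$ as $\gamma=(\nu,\eta^{-1})$, so that $\gamma(t)\cdot v=\nu(t)\circ v\circ\eta(t)$. We put $\langle\rho,\gamma\rangle=\langle\rho,\nu\rangle$. The inequality $\ord_\gamma v\geq0$ means that $(\gamma(t)\cdot v)^*$ maps $A^+$ into $k[t]\otimes\Sym E^*$. It implies $\ord_\gamma\ell\geq0$.

\subsection{Rescaling a degenerate orbit}

The next lemma is the main step. It does not assume (Q2).

\begin{lemma}\label{zoom}
Let $(v,m,\omega)$ satisfy (Q1) and (Q3), with $v(E)\subseteq N^+$ and $\rk m=r-e$ for some $e\geq0$. Then there is $\gamma=(\nu,\eta^{-1})$ such that:
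\begin{enumerate}[(a)]
\item $\langle\rho,\nu\rangle+\sigma\beta_e|\nu|<0$;
\item every weight of $\eta$ on $E$ is at most $|\nu|$;
\item $\ord_\gamma v\geq0$, $\ord_\gamma m\geq0$ and $\ord_\gamma\omega\geq-e|\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $\nu$.} If $v(p)=[x,\tau]$, then $x\in N$, and $\dim Vx\leq r-e$ by (Q1). So $x$ is $\beta_e$-unstable. By (R3), $v(E)$ is covered by finitely many sets $(V\rtimes R)*X^+_\nu$, where $\nu$ is a 1-PS of $R$ satisfying (a). For one such $\nu$, the reduced scheme
\[
I=\{(p,g)\in E\times(V\rtimes R):g^{-1}*v(p)\in X^+_\nu\}
\]
dominates $E$. By generic smoothness, $I\to E$ has a section over the formal neighbourhood of some point $p_0\notin m(V)$. On this neighbourhood $v(p)=g(p)*y(p)$, with $y(p)\in X^+_\nu$.

Write $g(p_0)=\xi_0g_0$ with $\xi_0\in V$ and $g_0\in R$. Using (Q1), replace $p_0$ by $p_0-m\xi_0$ and $\nu$ by $g_0\nu g_0^{-1}$. We may then assume that $g(p_0)=1$.

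\emph{Choice of $\eta$.} Write $E=kp_0\oplus C\oplus m(V)$, so that $\dim C=e$. Take a basis $\xi_1,\xi_2,\dots$ of $V$ consisting of $\nu$-weight vectors, with weights $b_1\geq b_2\geq\cdots$. Let $J$ be the set of $i$ such that $m\xi_i$ is not in the span of the earlier $m\xi_j$. Then
\[
m=\sum_{i\in J}\psi_i\otimes m\xi_i
\]
for linearly independent $\psi_i\in V^*$, and $\psi_i(\xi_j)\neq0$ only if $b_j\leq b_i$. Let $\eta$ have weight $0$ on $p_0$, weight $K:=\nu^-$ on $C$, and weight $-b_i$ on $m\xi_i$ for $i\in J$. All these weights are at most $\nu^-$, which gives (b).

\emph{The order of $v$.} For $p'\in C$, write $g(p_0+p')=\exp\vartheta(p')$. Here $\vartheta$ is a formal power series with values in $\operatorname{Lie}(V\rtimes R)$ and no constant term. We have
\[
\nu(t)*v(p_0+t^Kp')=\exp\bigl(\Ad_{\nu(t)}\vartheta(t^Kp')\bigr)*\bigl(\nu(t)*y(p_0+t^Kp')\bigr).
\]
As power series in $p'$, both factors on the right have coefficients in $k[t]$. For the first, this is because the weights of $\nu$ on $\operatorname{Lie}G$ are at least $-K$. For the second, it is because $y$ takes values in $X^+_\nu$.

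By homogeneity, $\nu(t)*v(\eta(t)p)$ is therefore polynomial in $t$ for all $p\in kp_0\oplus C$. For such $p$ and scalars $a_i$, (Q1) gives
\[
\nu(t)*v\Bigl(\eta(t)\bigl(p+\textstyle\sum_{i\in J}a_i\,m\xi_i\bigr)\Bigr)=\bigl(\textstyle\sum_{i\in J}a_i\xi_i\bigr)*\bigl(\nu(t)*v(\eta(t)p)\bigr).
\]
Hence $\ord_\gamma v\geq0$.

\emph{The orders of $m$ and $\omega$.} We have $\ord_\nu\psi_i\geq-b_i$, and $\eta^{-1}$ has weight $b_i$ on $m\xi_i$. So $\ord_\gamma m\geq0$. By (Q3), $\psi_i\wedge\omega=0$ for each $i\in J$. After trivialising $\det E$, we can therefore write $\omega=(\bigwedge_{i\in J}\psi_i)\wedge\omega'$ with $\omega'\in\Lambda^eV^*$, and $\ord_\nu\omega'\geq-e\nu^+$. The weight of $\eta^{-1}$ on $\det E$ is $\sum_{i\in J}b_i-e\nu^-$. Adding these contributions gives $\ord_\gamma\omega\geq-e(\nu^++\nu^-)$.
\end{proof}

A central cocharacter lets us exchange vanishing of $\ell$ for vanishing of $\omega$. Let $\kappa$ be the rational cocharacter with $\nu=\lambda/w$ and $\eta(t)=t^{-1}\mathrm{id}_E$. Put $\sigma_1=\langle\rho,\kappa\rangle$, so that $0\leq\sigma_1\leq\sigma$.

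\begin{lemma}\label{kappa}
The weights of $\kappa$ on $m$, $\ell$ and $\omega$ are $0$, $-1$ and $1$ respectively. If $\ord_\gamma v\geq0$ and $0\leq a\leq\ord_\gamma\ell$ with $a$ rational, then $\ord_{\gamma+a\kappa}v\geq0$.
\end{lemma}

\begin{proof}
The weights are read off from the action. For $b\in A_{nw}\subseteq A^+_n$, the form $v^*b$ is fixed by $\kappa$. So the transform of $v^*$ by $\gamma+a\kappa$ maps $z$ and every $A_{nw}$ into $k[t]\otimes\Sym E^*$. This ring is normal, and $A^+$ is integral over the subring generated by $z$ and the $A_{nw}$. Hence all of $A^+$ maps into it.
\end{proof}

\begin{proposition}[The boundary is unstable]\label{boundary}
For the action of $G/V$ on $X_1$, every point of $N_1$ is $\beta$-unstable by means of a 1-PS of $R$.
\end{proposition}

\begin{proof}
By (R3), the points with this property form a closed set. It contains $\pi(N)$ by (A3), so it remains to treat the image of a point $\bv\in\partial Q$. Take $e$ and $\gamma$ as in Lemma \ref{zoom}.

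If $e=0$ or $\omega=0$, put $a=0$. Otherwise $\ell=0$ by \eqref{rank}, and we put $a=e|\nu|$. In both cases $\gamma+a\kappa$ has a limit at $\bv$, by Lemma \ref{kappa}. So $\nu_1=\nu+a\lambda/w$ has a limit at the image of $\bv$.

The weights of $\lambda/w$ on $\operatorname{Lie}G$ lie in $[0,1]$. Computing $|\nu_1|$ in $G/V$, we get $|\nu_1|\leq|\nu|+a\leq(1+e)|\nu|$. Therefore
\[
\langle\rho,\nu_1\rangle+\sigma\beta|\nu_1|\leq\langle\rho,\nu\rangle+\sigma\bigl(e+\beta(1+e)\bigr)|\nu|=\langle\rho,\nu\rangle+\sigma\beta_e|\nu|<0.\qedhere
\]
\end{proof}

\subsection{Comparison of the semistable loci}

\begin{proposition}\label{compare}
We have $X^{\HM}=\pi^{-1}(X_1^{\HM})$.
\end{proposition}

\begin{proof}
A 1-PS that destabilises $x$ also destabilises $\pi(x)$. For the converse, recall that every 1-PS of $G/V$ is conjugate into $R$. So it suffices to show that $\pi(x)$ is $R$-semistable for every $x\in X^{\HM}$.

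Such an $x$ lies outside $N$, so it gives a point $\bv=(v,m,\omega)\in Q^\circ$. We will show that $\bv$ satisfies the Hilbert--Mumford inequalities for $R\times H$. Then (R1) provides an $H$-invariant $R$-semi-invariant of positive degree that is non-zero at $\bv$, as required.

Let $\Sigma$ be the set of rational cocharacters $\gamma$ of $R\times H$ with
\[
\ord_\gamma v\geq0,\qquad\ord_\gamma m\geq0,\qquad\ord_\gamma\ell=0 .
\]
We claim that
\begin{equation}\label{claim}
\langle\rho,\gamma\rangle\geq\sigma_1\ord_\gamma\omega\qquad\text{for all }\gamma\in\Sigma .
\end{equation}
Granting this, let $\gamma$ be any cocharacter with a limit at $\bv$, and put $a=\ord_\gamma\ell$. By Lemma \ref{kappa}, $\gamma+a\kappa\in\Sigma$. So $\langle\rho,\gamma\rangle+\sigma_1a\geq\sigma_1(\ord_\gamma\omega+a)$, and hence $\langle\rho,\gamma\rangle\geq0$.

To prove \eqref{claim}, first note that $\langle\rho,\gamma\rangle\geq0$ on $\Sigma$. Indeed, as $\ord_\gamma\ell=0$, there is an $\eta$-fixed vector $p$ with $\ell(p)=1$. Then $\nu$ has a limit at $v(p)\in Vx\subseteq X^{\HM}$.

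It remains to consider those $\gamma\in\Sigma$ with $\ord_\gamma\omega=1$, if there are any. Conjugate them into a fixed maximal torus. The sets of weights occurring in the translates of $v,m,\ell,\omega$ range over a finite collection. So the conjugated cocharacters are the rational points of a finite union of closed rational polyhedra. Hence $\langle\rho,\gamma\rangle$ attains a minimum $\theta\geq0$ at some $\gamma$. Suppose for a contradiction that $\theta<\sigma_1$.

The limit of $\bv$ under $\gamma$ is a point $(v_0,m_0,0)$ of $Q$, with $\ell_0\neq0$. By Lemma \ref{frames} it lies in $\partial Q$, and by \eqref{rank} we have $\rk m_0=r-e$ with $e\geq1$. Let $\omega_0$ be the leading term of $\omega$. The terms of weight one in (Q3) show that $m_0$ and $\omega_0$ also satisfy (Q3).

Apply Lemma \ref{zoom} to $(v_0,m_0,\omega_0)$, obtaining $\gamma'=(\nu',\eta'^{-1})$. By Lemma \ref{commute}, we may assume that $\gamma'$ commutes with $\gamma$; this keeps properties (a)--(c). Put $a=\ord_{\gamma'}\ell_0$. By (b) and (c), we have $0\leq a\leq|\nu'|\leq e|\nu'|$.

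By \eqref{perturb} and Lemma \ref{kappa}, for small rational $\varepsilon>0$ the cocharacter $\gamma_\varepsilon=\gamma+\varepsilon(\gamma'+a\kappa)$ lies in $\Sigma$, and
\[
\ord_{\gamma_\varepsilon}\omega=1+\varepsilon(a+\ord_{\gamma'}\omega_0)>0 .
\]
Consequently
\begin{align*}
\langle\rho,\gamma_\varepsilon\rangle-\theta\ord_{\gamma_\varepsilon}\omega
&=\varepsilon\bigl(\langle\rho,\nu'\rangle+(\sigma_1-\theta)a-\theta\ord_{\gamma'}\omega_0\bigr)\\
&\leq\varepsilon\bigl(\langle\rho,\nu'\rangle+\sigma_1e|\nu'|\bigr).
\end{align*}
This is negative by (a), since $\sigma_1e\leq\sigma\beta_e$. After rescaling $\gamma_\varepsilon$, this contradicts the minimality of $\theta$.
\end{proof}

\section{Relative GIT with jumping stabilisers}\label{sec proof}

We now let $N$ be a jump locus satisfying \eqref{margin}, in the affine setting of \S\ref{sec affine}. We first take the quotient by $U$ in stages, and then apply reductive GIT.

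\begin{proposition}[The unipotent quotient]\label{stages}
There is a finitely generated $R$-stable subalgebra of $A^U$, with spectrum $Y$, such that the map $\Pi\colon X\to Y$ satisfies $X^{\HM}=\Pi^{-1}(Y^{ss})$. The restriction $X^{\HM}\to Y^{ss}$ is a geometric $U$-quotient, and it is a composite of $R$-equivariant torsors under vector bundles.
\end{proposition}

\begin{proof}
Start with $(X_0,N_0)=(X,N)$. At stage $j$ we apply \S\S\ref{sec envelope}--\ref{sec boundary} to the action of $G/U^{(j-1)}$ on $(X_{j-1},N_{j-1})$, with
\[
V=U^{(j)}/U^{(j-1)},\qquad r=r_j,\qquad\beta=\prod_{i>j}(1+r_i)-1 .
\]
This produces $(X_j,N_j)$, where $\cO(X_j)\subseteq A^{U^{(j)}}$. We check the three assumptions.

For (A1), we claim that on $X_j\setminus N_j$ the cokernel of the infinitesimal action of $U^{(i)}/U^{(j)}$ is locally free for each $i>j$, and that the orbits have dimension $r_{j+1}+\dots+r_i$. It suffices to describe the step from $j=0$ to $j=1$. Over $X_1\setminus N_1$, Proposition \ref{torsor} gives an exact sequence
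\[
0\to\pi^*\Omega_{X_1}\to\Omega_X\to\cE^\vee\to0 .
\]
It maps to the sequence $0\to(\fu_{(i)}/V)^*\otimes\cO\to\fu_{(i)}^*\otimes\cO\to V^*\otimes\cO\to0$, injectively on the right. If $\cQ'$ is the cokernel in question on $X_1$, the snake lemma gives
\[
0\to\pi^*\cQ'\to\cQ_{(i)}\to\cQ_{(1)}\to0 .
\]
So $\cQ'$ is locally free of the claimed rank, by faithful flatness.

For (A2), take $S=X\setminus N$ at every stage. The map $\cO(X_{j-1})\subseteq A\to\cO(S)$ is injective because $S$ is schematically dense. The bundle $\cQ_{(j)}^\vee/\cQ_{(j-1)}^\vee$ embeds in $V\otimes\cO_S$ on every fibre, with corank $r_j$, and it kills the $U^{(j-1)}$-invariant functions. (Here $\cQ_{(0)}=0$.)

For $j=1$, assumption (A3) is exactly \eqref{margin}. For $j>1$, Proposition \ref{boundary} at the previous stage shows that every point of $N_{j-1}$ is $\beta_{r_j}$-unstable, which implies (A3).

Put $Y=X_s$, on which $R$ acts. By Proposition \ref{compare}, the preimage of $X_j^{\HM}$ is $X_{j-1}^{\HM}$. By (R1), $X_s^{\HM}=Y^{ss}$, so all these sets are open. By Proposition \ref{boundary}, $X_j^{\HM}$ is disjoint from $N_j$. The result now follows from Proposition \ref{torsor}.
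\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=\bigoplus_n\cO(Y)^R_{\rho^n}$. This is a finitely generated subalgebra of $\bigoplus_nA^G_{\rho^n}$. The inclusions
\[
X^{\HM}=\Pi^{-1}(Y^{ss})\subseteq X^{ss}\subseteq X^{\HM}
\]
prove the semistable case of (iii). The composite $X^{ss}\to Y^{ss}\to\Proj B$ is a good $G$-quotient.

For homogeneous $b\in B$ of positive degree, we have $\cO(X_b)^G_{\rho^n}=\cO(Y_b)^R_{\rho^n}=(B_b)_n$. So there are maps
\[
B_n\subseteq A^G_{\rho^n}\longrightarrow\cO(X^{ss})^G_{\rho^n}=H^0\bigl(\Proj B,\widetilde{B(n)}\bigr).
\]
For $n\gg0$, the composite is bijective because $B$ is finitely generated, and the second map is injective by Lemma \ref{inject}. Hence $A^G_{\rho^n}=B_n$ for $n\gg0$. For every $n$, the module $A^G_{\rho^n}$ is contained in $A^R_{\rho^n}$, which is finite over $A^R=A_0^R=\cO(W)$. This proves (i), and it identifies $X\gitq_\rho G$ with $\Proj B$.

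Let $x\in X^{ss}$ and $y=\Pi(x)$. Then $G_x/U_x\cong R_y$, and $Gx$ is closed in $X^{ss}$ if and only if $Ry$ is closed in $Y^{ss}$. So $X^s=\Pi^{-1}(Y^s)$, which completes (ii).

Suppose that a 1-PS $\nu$ of $R$ has a limit at $y$ which lies in $Y^{ss}$. A $\Gm$-equivariant torsor under a vector bundle on $\mathbb A^1$ has an equivariant section, since $\mathbb A^1$ is affine and $\Gm$ is linearly reductive. So the map $\mathbb A^1\to Y^{ss}$ defined by $\nu$ lifts equivariantly to $X^{ss}$. In other words, for some $u\in U$ the limit of $\nu(t)ux$ exists and lies over that of $\nu(t)y$.

If $y$ is not stable, (R1) gives such a $\nu$ with $\langle\rho,\nu\rangle=0$, so the strict inequality fails at $x$. If $y$ is stable, the strict inequality holds at $x$, because a 1-PS of $G$ has non-trivial image in $R$. This completes (iii). If $Ry$ is not closed, (R1) gives such a $\nu$ whose limit lies outside $Ry$, and then the lifted limit lies outside $Gx$. The rest of (iv) holds for any good quotient.
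\end{proof}

\section{Optimality of the margin}\label{sec sharp}

The two examples in this section prove Theorem \ref{sharp}. In both, $s=1$, $w_1=1$, $Z'=Z$ and $W=Z\gitq R$. The set $N$ consists of the points with non-trivial $U$-stabiliser.

\begin{example}[The term $\nu^+$]
Let $F_n$ be the space of binary forms of degree $n$. For $r\geq1$, let $U=F_{r-1}$ act on $X=F_1\oplus F_r$ by $u\cdot(a,b)=(a,b+ua)$. Let $R=\Gm^2$ be generated by $\lambda$, which scales $b$, and $\zeta$, which scales $(a,b)$. Take $\rho$ with $\langle\rho,\lambda\rangle=c$ and $\langle\rho,\zeta\rangle=d$, where $0<c<d$.

Here $N=\{a=0\}$ and $\delta=r$. The 1-PS $\nu=\lambda-\zeta$ fixes $N$, and $\nu^+=1$, $\nu^-=0$, $\langle\rho,\nu\rangle=c-d$. So $N$ is unstable, and \eqref{margin} reads $(r+1)c<d$.

Over $\{a\neq0\}$, the quotient by $U$ is the line bundle $F_r/aF_{r-1}$, which is trivialised by the resultant $\Res(a,b)$. Hence $A^U=\cO(F_1)[\Res]$, where $\Res$ has $\lambda$-weight $1$ and $\zeta$-weight $r+1$. A point is $R$-semistable exactly when $a\neq0$ and $b\neq0$. So $X^{\HM}=\{\Res\neq0\}$.

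If $(r+1)c=d$, then $X\gitq_\rho G$ is a point. It is not a categorical quotient of $X^{ss}=\{\Res\neq0\}$, because $[a]\in\mathbb P^1$ is a non-constant invariant. If $(r+1)c>d$, then $X^{ss}$ is empty although $X^{\HM}$ is not. Thus the conclusions of Theorem \ref{main} hold for this action exactly when \eqref{margin} does. This proves Theorem \ref{sharp}(i).
\end{example}

\begin{example}[The term $\nu^-$]
Let $k=\mathbb C$. Nagata \cite{Nagata} found a linear subspace $U\subseteq k^{16}$ of dimension $r=13$ such that, for the action $(x_i,y_i)\mapsto(x_i,y_i+u_ix_i)$ on $\mathbb A^{32}$, the invariant ring $S$ is not finitely generated. Grade $S$ by the degree in $y$. No Veronese subring of $S$ is finitely generated, since $S$ would be finite over such a subring by the finiteness of integral closure.

Let $X=\mathbb A^{32}\times(k^{r+1})^{r+1}$, and write $p_0,\dots,p_r$ for the vectors in the second factor. Choose a basis $\phi_1,\dots,\phi_r$ of $U^*$, and let $u\in U$ act on the second factor by adding $\sum_{i\geq1}\phi_i(u)p_i$ to $p_0$. Let $R=\lambda(\Gm)\times\GL_{r+1}$, where $\lambda$ scales $y$ and $p_0$, and $\GL_{r+1}$ acts on each $p_i$. Take $\rho(\lambda(t),g)=t^c\det(g)^d$ with $c>d>0$.

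If $\dim U_x=e>0$, then $\delta(x)=e$, and $p_1,\dots,p_r$ satisfy $e$ independent linear relations. So $p_0,\dots,p_r$ lie in a subspace of codimension $e$. Let $\nu$ be the 1-PS of $\GL_{r+1}$ with weight $0$ on this subspace and weight $-1$ on a complement. It fixes $x$, and $\nu^+=0$, $\nu^-=1$, $\langle\rho,\nu\rangle=-ed$. The weakened inequality of Theorem \ref{sharp}(ii) is $e(\varepsilon c-d)<0$. It holds once $c/d$ is close enough to $1$.

The $\mathrm{SL}_{r+1}$-invariants of the second factor are generated by $\det(p_0,\dots,p_r)$, which is $U$-invariant of $\lambda$-weight $1$. Hence $A^G_{\rho^n}=\det^{nd}\cdot S_{n(c-d)}$. The ring of semi-invariants is thus a Veronese subring of $S$, and it is not finitely generated. This proves Theorem \ref{sharp}(ii).
\end{example}

\section{An application}

We illustrate Theorem \ref{main} using the correspondence of Nagata \cite{Nagata} and Mukai \cite{Mukai} between unipotent invariants and linear systems. Here $W$ is a point and the origin of $Z$ is fixed by $U$, so the hypotheses of \cite{HHJ,CM} fail. The example also shows the use of a defect that varies from point to point.

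Let $L_1,\dots,L_n$ be non-zero proper subspaces spanning a vector space $L$, in arbitrary position, whose sum is not direct. For $I\subseteq\{1,\dots,n\}$, put $L_I=\sum_{i\in I}L_i$ and $e_I=\sum_{i\in I}\dim L_i-\dim L_I$. Fix integers $d>0$ and $0\leq m_i\leq d$. Let $\mathcal B_j$ be the space of forms of degree $jd$ on $L$ with multiplicity at least $jm_i$ along each $\mathbb P(L_i)$.

\begin{corollary}
Suppose that $\sum_{i\in I}(d-m_i)>(1+e_I)d$ whenever $e_I>0$. Then $\bigoplus_j\mathcal B_j$ is finitely generated. The common zero set of its elements of positive degree is the union of the $\mathbb P(L_I)$ with $\sum_{i\in I}(d-m_i)<d$.
\end{corollary}

\begin{proof}
Let $U=\ker(\bigoplus L_i\to L)$ act on $X=\prod_i(k\oplus L_i)$ by $(x_i,y_i)\mapsto(x_i,y_i+x_iu_i)$. Let $R$ be the torus generated by the scalings $\zeta_i$ of the factors and by the scaling $\lambda$ of $y$. Define $\rho$ by $\langle\rho,\zeta_i\rangle=d-m_i$ and $\langle\rho,\lambda\rangle=d$.

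Where all $x_i\neq0$, the semi-invariants of weight $\rho^j$ are the functions $\prod_ix_i^{j(d-m_i)}F(\sum_iy_i/x_i)$, with $F$ a form of degree $jd$. Such a function is regular along $x_i=0$ exactly when $F$ has multiplicity at least $jm_i$ along $\mathbb P(L_i)$. So $A^G_{\rho^j}\cong\mathcal B_j$.

At a point with $I=\{i:x_i=0\}$, the $U$-stabiliser has dimension $e_I$. The 1-PS $\nu=\lambda-\sum_{i\in I}\zeta_i$ has a limit there, and $|\nu|=1$. So \eqref{margin} is precisely our hypothesis, and Theorem \ref{main}(i) gives finite generation.

A point with all $x_i=1$ is $R$-semistable exactly when $\sum_{y_i\neq0}(d-m_i)\geq d$. Its $U$-orbit consists of all decompositions of the vector $\sum_iy_i$. Theorem \ref{main}(iii) now gives the zero set.
\end{proof}

When the $\mathbb P(L_i)$ are points, the hypothesis reads $\sum_{i\in I}m_i<d\dim\mathbb P(L_I)$ for linearly dependent $I$. This is a strict form of the inequality in Segre's regularity bound \cite{NT}. For points in general position, linear base loci in a comparable range are studied in \cite{DP}.

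\end{document}
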